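\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Affine splitting of Busemann concave spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first part strengthens Kell's bi-Lipschitz splitting theorem. If a Busemann concave space of finite Hausdorff dimension contains a line whose two Busemann functions add up to zero, then it is affinely equivalent to the product of a convex subset and the real line. The condition on the line holds in every uniformly smooth space. It is also necessary if the Busemann functions of all parallel lines are to be affine.

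The second part treats arbitrary lines. Parallel lines are shown to bound flat normed strips exactly when geodesics with endpoints near the line stay near it. In that case the space of parallel lines is Busemann concave.
\end{abstract}

\maketitle

A non-negatively curved Riemannian manifold or Alexandrov space which contains a line is isometric to a product with $\R$, see \cite{Top59,Mil67,CG71}. Normed spaces show that this fails for Finsler-like notions of curvature. They do split affinely, that is, their geodesics are those of a product. For smooth Finsler manifolds Ohta \cite{Oht15} proved a diffeomorphic splitting, and for Berwald spaces he showed that the translations along the line are isometries.

Kell \cite{Kel19} introduced Busemann concavity as a notion of non-negative curvature which admits strictly convex normed spaces. He proved that a line in a proper Busemann concave space $X$ has a parallel through each point, that moving along the parallels is an isometry, and that $X$ is bi-Lipschitz to $X'\times\R$, where $X'$ is a level set of the Busemann function. He left open whether this function is affine, whether $X'$ can be chosen convex, and whether the product can be chosen Busemann concave. Han and Yin \cite{HY25,HY26} have since developed a local structure theory for Busemann concave spaces which are also $S$-concave. We know of no improvement of the splitting theorem.

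More is known in non-positive curvature. Parallel lines in a Busemann convex space bound a flat normed strip \cite{Bow95}, see also \cite{DL16}. Fukaya \cite{Fuk22} obtained a topological product decomposition, and Fujioka and Gu \cite{FG26} showed for spaces of cone type that the quotient map along a non-branching line is affine. Convexity bounds the distances between intermediate points from above, which is what is needed to recognize a curve as a geodesic. Concavity bounds them only from below, and it allows cut loci.

In this note we prove an affine splitting theorem for Busemann concave spaces. Call a line \emph{smooth} if its two Busemann functions add up to zero. We first show, in any dimension, that a line is smooth if and only if the Busemann functions of all its parallels are affine. The main result, Theorem \ref{thm:split}, says that if the line is smooth and $X$ has finite Hausdorff dimension, then the minimizing geodesics of $X$ are exactly those of the product $X'\times\R$. No extendability of geodesics and no reference measure is assumed. It follows that every finite-dimensional uniformly smooth Busemann concave space is affinely equivalent to $Z\times\R^k$, where $Z$ contains no line. This includes the finite-dimensional spaces of \cite{HY25,HY26}.

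For a line which is not smooth the Busemann function need not be affine. Theorem \ref{thm:strip} gives a necessary and sufficient condition for the strips between parallels to be flat nevertheless. The condition holds, for instance, if $X$ lies within bounded distance of the line. We have not been able to show that it always holds, to find a convex cross-section for such lines, or to remove finite dimensionality. These questions are collected in Problem \ref{prob}.

The proofs compare the contraction along geodesics towards a point with a sheared copy of it. Where the two images meet, concavity forces the underlying curves to agree. In finite dimension they have to meet, since neither map loses much volume. This is modelled on Minty's argument for monotone operators \cite{Min62}.

\section{Preliminaries}

Let $(X,d)$ be a proper geodesic metric space. Geodesics are minimizing and have constant speed, which may be zero. Unless stated otherwise they are defined on $[0,1]$, and restrictions to subintervals are reparametrized accordingly. A \emph{line} is an isometric embedding of $\R$. We say that $X$ is \emph{finite-dimensional} if its Hausdorff dimension is finite.

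\subsection{Busemann concavity and affine maps}

We always assume that $X$ is \emph{Busemann concave}: any two geodesics $\sigma,\tau$ with $\sigma(0)=\tau(0)$ satisfy
\begin{equation}\label{eq:BC}
d(\sigma(t),\tau(t))\ge t\,d(\sigma(1),\tau(1)),\qquad t\in[0,1].
\end{equation}
Equivalently, $d(\sigma(t),\tau(t))/t$ is non-increasing. This holds in particular if $t\mapsto d(\sigma(t),\tau(t))$ is concave.

\begin{lem}\label{lem:nb}
Two geodesics $\sigma,\tau$ with $\sigma(0)=\tau(0)$ and $\sigma(t)=\tau(t)$ for some $t\in(0,1)$ are equal. In particular, for $u<1$ the restriction $\sigma|_{[0,u]}$ is the only geodesic between its endpoints.
\end{lem}

\begin{proof}
Applying \eqref{eq:BC} to the restrictions to $[0,u]$, $u\ge t$, gives $\sigma=\tau$ on $[t,1]$. The reversed geodesics then give $\sigma=\tau$ on $[0,t]$. For the second claim, concatenate a competing geodesic with $\sigma|_{[u,1]}$.
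\end{proof}

A subset is \emph{convex} if it contains every geodesic between two of its points. A map is \emph{affine} if it sends geodesics to geodesics, and an \emph{affine equivalence} is a bijection which is affine in both directions. A function is \emph{quasi-convex} if on each geodesic it attains its maximum at an endpoint. Products carry the $\ell^2$-metric. Their geodesics are the pairs of geodesics, so products of Busemann concave spaces are Busemann concave.

\subsection{Lines and Busemann functions}

Fix a line $\gamma:\R\to X$ and put
\[
b^{\pm}(x)=\lim_{a\to\infty}\bigl(a-d(x,\gamma(\pm a))\bigr).
\]
The next lemma is due to Kell \cite[Section 2.2]{Kel19}. We include the short proof.

\begin{lem}\label{lem:flow}
There is a one-parameter group of isometries $\varphi_s$ of $X$ such that $\varphi_s\gamma(0)=\gamma(s)$ and every orbit $s\mapsto\varphi_sx$ is a line.
\end{lem}

\begin{proof}
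Fix a non-principal ultrafilter on $\mathbb N$. For $u\ge0$ let $\varphi_{\pm u}x$ be the ultralimit of the points at distance $u$ from $x$ on chosen geodesics from $x$ to $\gamma(\pm n)$. Then $s\mapsto\varphi_sx$ is $1$-Lipschitz, $\varphi_s\gamma(r)=\gamma(r+s)$, and $b^+(\varphi_ux)=b^+(x)+u$ for $u\ge0$. Inequality \eqref{eq:BC} at the vertex $\gamma(\pm n)$ with $t=1-u/n$ gives in the limit
\[
d(\varphi_sx,\varphi_sy)\ge d(x,y),\qquad s\in\R.
\]
Taking $s=-u$, $y=\gamma(r)$ and $r\to\infty$, we get $b^+(\varphi_{-u}x)\le b^+(x)-u$. Equality holds since $b^+$ is $1$-Lipschitz.

Thus $b^+$ grows at unit speed along $s\mapsto\varphi_sx$, and this curve is a line. Two lines along which $b^+$ grows at unit speed coincide if they meet. Indeed, switching from one to the other at a common point gives a third such line, and Lemma \ref{lem:nb} applies. Hence $\varphi_s\varphi_{s'}=\varphi_{s+s'}$. Since neither $\varphi_s$ nor its inverse decreases distances, $\varphi_s$ is an isometry.
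\end{proof}

The orbits are called the \emph{parallels} of $\gamma$. The parallel through $o\in X$ has the Busemann function
\[
b_o(x)=\lim_{a\to\infty}\bigl(a-d(x,\varphi_ao)\bigr).
\]
The limit is non-decreasing in $a$, hence locally uniform. The function $b_o$ is $1$-Lipschitz, $b_o(o)=0$, and
\begin{equation}\label{eq:b}
b_o(\varphi_sx)=b_o(x)+s,\qquad b_{\varphi_so}=b_o-s,\qquad b_o(x)\ge b_o(y)+b_y(x).
\end{equation}
The Busemann function of the opposite ray is $x\mapsto b_x(o)$. Therefore
\[
g(x,y)=-b_x(y)-b_y(x)
\]
is a pseudometric with $g\le2d$. It is $\varphi$-invariant in each variable, and $g(\gamma(0),\cdot)=-(b^++b^-)$.

\begin{lem}\label{lem:radial}
Let $o\in X$.
\begin{enumerate}
\item If $b_o(q)-b_o(p)=d(p,q)$ then $q=\varphi_{d(p,q)}p$.
\item Every geodesic $\sigma$ starting at $o$ satisfies
\[
b_o(\sigma(t))\le t\,b_o(\sigma(1))\quad\text{and}\quad b_{\sigma(t)}(o)\le t\,b_{\sigma(1)}(o).
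\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Follow the parallel from $\varphi_{-1}p$ to $p$ and then a geodesic to $q$. As $b_o$ grows at unit speed along this curve, it is minimizing. By Lemma \ref{lem:nb} it lies on the parallel.

(2) Apply \eqref{eq:BC} to $\sigma$ and $t\mapsto\varphi_{\pm ta}o$, and let $a\to\infty$.
\end{proof}

\subsection{A volume on finite-dimensional spaces}

Kell showed that a non-trivial Hausdorff measure has the measure contraction property. We use a substitute which needs only finite dimension. It is obtained by averaging packing numbers over scales, in the spirit of Patterson's construction \cite{Pat76}.

Let $P(A,\varepsilon)$ be the largest size of a subset of $A$ with pairwise distances at least $\varepsilon$. The first lemma is an analogue of the equality of rough and Hausdorff dimension for Alexandrov spaces \cite{BGP92}.

\begin{lem}\label{lem:pack}
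If $X$ has Hausdorff dimension $n<\infty$ then $P(\bar B_R(o),\varepsilon)\le(12R/\varepsilon)^n$ for $0<\varepsilon\le R$.
\end{lem}

\begin{rem*}
The proof uses only completeness. So complete finite-dimensional Busemann concave spaces are automatically proper.
\end{rem*}

\begin{proof}
Let $S\subset\bar B_R(o)$ be $\varepsilon$-separated with $M$ points and put $\lambda=\varepsilon/(12R)$. Let $z\in\bar B_R(o)$ and $0<r\le R$. Contract $S$ towards $z$ along geodesics with ratio $r/(4R)$. By \eqref{eq:BC} this gives $M$ points of $\bar B_{r/2}(z)$ which are $3\lambda r$-separated. Hence $\bar B_r(z)$ contains $M$ closed balls of radius $\lambda r$ at mutual distance at least $\lambda r$.

Iterating from $\bar B_R(o)$ we obtain a Cantor set. For its uniform measure, a set of diameter less than $\lambda^kR$ has mass at most $M^{-k}$. The mass distribution principle gives $n\ge\log M/\log(1/\lambda)$.
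\end{proof}

\begin{lem}\label{lem:vol}
If $X$ is finite-dimensional, there are $N<\infty$ and a monotone function $\nu$ from the bounded subsets of $X$ to $[0,\infty)$, positive on balls, with the following properties.
\begin{enumerate}
\item If $t\in(0,1]$ and $f:A\to X$ has bounded image and satisfies $d(f(x),f(y))\ge t\,d(x,y)$, then $\nu(f(A))\ge t^N\nu(A)$.
\item If $\dist(A,A')>0$ then $\nu(A\cup A')\ge\nu(A)+\nu(A')$.
\item If each point of $A$ lies in at least $J$ of the subsets $A_1,\dots,A_m\subset A$, then $\sum_i\nu(A_i)\ge J\nu(A)$.
\end{enumerate}
In particular $\nu(\bar B_{r'}(z))\le(r'/r)^N\nu(\bar B_r(z))$ for $0<r\le r'$.
\end{lem}

\begin{proof}
Put $N=n+1$, $w(u)=\min\{u,1/u\}^N$ and
\[
\nu_k(A)=\int_0^\infty P(A,\varepsilon)\,w(k\varepsilon)\,\frac{d\varepsilon}{\varepsilon},\qquad k\in\mathbb N.
\]
This is finite by Lemma \ref{lem:pack}, and it is monotone in $A$. Property (1) holds for $\nu_k$ because $P(f(A),t\varepsilon)\ge P(A,\varepsilon)$ and $w(tu)\ge t^Nw(u)$. Property (3) holds for each $P(\cdot,\varepsilon)$ by counting, hence for $\nu_k$.

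Fix a ball $B$ and let $\nu(A)$ be the ultralimit of $\nu_k(A)/\nu_k(B)$. Any bounded set can be contracted along geodesics into any ball. So by \eqref{eq:BC} and (1), $\nu$ is finite and is positive on balls. Contraction towards $z$ gives the last assertion.

For (2), note that $P(A\cup A',\varepsilon)\ge P(A,\varepsilon)+P(A',\varepsilon)$ for $\varepsilon\le\dist(A,A')$. The remaining scales contribute $O(k^{-N})$ to the integrals, while $\nu_k(B)\ge\int_0^\infty w(u)\,du/u>0$.
\end{proof}

\section{Affine splitting}

\subsection{Smooth lines}

In this subsection $X$ may have infinite dimension.

\begin{defn}[smooth line]
The line $\gamma$ is \emph{smooth} if $b^++b^-=0$, or equivalently if $g\equiv0$.
\end{defn}

In a normed space this means that the norm is differentiable in the direction of the line, compare \cite{HL07}.

\begin{prop}\label{prop:smooth}
The following are equivalent.
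\begin{enumerate}
\item $\gamma$ is smooth.
\item $b_o$ is affine for every $o\in X$.
\item $b_o$ is quasi-convex for every $o\in X$.
\end{enumerate}
In this case $X'=(b^+)^{-1}(0)$ is closed and convex, so that $X'$ and $X'\times\R$ are Busemann concave.
\end{prop}

\begin{rem*}
(1) Busemann functions of uniformly smooth spaces are quasi-convex \cite[Section 3.1]{Kel19}. Here $X$ is \emph{uniformly smooth} if there is a function $\rho(\varepsilon)=o(\varepsilon)$ with the following property. If $\ell=\min\{d(x,y),d(x,z)\}$ and $d(y,z)\le\varepsilon\ell$, then $d(x,m)\ge(1-\rho(\varepsilon))\ell$ for all midpoints $m$ of $y$ and $z$. So all lines are smooth in such spaces, and in particular in $S$-concave ones. For $p$-uniformly smooth spaces, statement (2) of the proposition is indicated in a remark in the same section of \cite{Kel19}.

(2) Smoothness can be checked at one point. Suppose that for some $o\in X$ and $a>0$ the function
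\[
e(x)=d(x,\varphi_ao)+d(x,\varphi_{-a}o)-2a
\]
satisfies $e(x)/d(x,o)\to0$ as $x\to o$. For a geodesic $\sigma$ starting at $o$, Lemma \ref{lem:radial} gives $g(o,\sigma(1))\le g(o,\sigma(t))/t\le e(\sigma(t))/t\to0$. Hence $\gamma$ is smooth.
\end{rem*}

\begin{proof}
Assume $g\equiv0$ and let $\sigma$ be a geodesic starting at $x$. The two inequalities of Lemma \ref{lem:radial}(2) add up to $0\le0$, so both are equalities. Thus $b_x\circ\sigma$ is linear. By \eqref{eq:b} and $g\equiv0$ we have $b_o=b_o(x)+b_x$. Hence (1) implies (2), and (2) clearly implies (3).

Suppose $g(x,y)>0$. After replacing $y$ by some $\varphi_sy$ we may assume $b_x(y)=b_y(x)<0$. Let $m$ be a midpoint of $x$ and $y$. Lemma \ref{lem:radial}(2), applied at both endpoints, gives
\[
b_m(x)\le\tfrac12b_y(x)<0,\qquad b_m(y)\le\tfrac12b_x(y)<0.
\]
Since $b_m(m)=0$, the function $b_m$ is not quasi-convex. So (3) implies (1). The last assertion follows from (2).
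\end{proof}

\subsection{Sheared geodesics}

\begin{defn}[$a$-geodesic]
Let $a\in\R$. A curve $c:[0,1]\to X$ is an \emph{$a$-geodesic} if $t\mapsto\varphi_{-ta}c(t)$ is a geodesic.
\end{defn}

Any two points $o,y$ are joined by an $a$-geodesic, and each such curve is $(d(o,y)+2|a|)$-Lipschitz. Uniform limits of $a$-geodesics are $a$-geodesics. If $c$ is an $a$-geodesic, then $c|_{[0,u]}$ is a $ua$-geodesic and the reversed curve is a $(-a)$-geodesic.

For an $a$-geodesic $c$ and an $a'$-geodesic $c'$ with the same initial point, \eqref{eq:BC} becomes
\begin{equation}\label{eq:H}
d\bigl(c(t),\varphi_{t(a-a')}c'(t)\bigr)\ge t\,d\bigl(c(1),\varphi_{a-a'}c'(1)\bigr).
\end{equation}
We consider two properties of $\gamma$.
\begin{itemize}
\item[(L)] For every $o\in X$ and every geodesic $\sigma$ starting at $o$ one has $b_o(\sigma(t))=t\,b_o(\sigma(1))$ for all $t$.
\item[(F)] Every geodesic is an $a$-geodesic for every $a\in\R$.
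\end{itemize}
Smooth lines satisfy (L) by Proposition \ref{prop:smooth}. By \eqref{eq:b}, the identity in (L) extends to $a$-geodesics. We show that (L) implies (F) in finite dimension.

\begin{lem}\label{lem:cross}
Assume \textup{(L)}. Let $c$ be a geodesic and $c'$ an $a$-geodesic with $c(0)=c'(0)$. If $c(t)=c'(t)$ for some $t\in(0,1)$, then $c=c'$.
\end{lem}

\begin{proof}
Put $o=c(0)$, $y=c(1)$ and $y'=c'(1)$. By (L) we have $b_o(y)=b_o(y')$. By \eqref{eq:H},
\[
t|a|=d\bigl(c(t),\varphi_{-ta}c'(t)\bigr)\ge t\,d(y,\varphi_{-a}y')\ge t\,|b_o(y)-b_o(\varphi_{-a}y')|=t|a|.
\]
So equality holds, and by Lemma \ref{lem:radial}(1) the points $y$ and $y'$ lie on the same parallel. Since $b_o(y)=b_o(y')$, they are equal.

Applying this to the restrictions to $[0,u]$, $t<u\le1$, shows $c=c'$ on $[t,1]$. The reversed curves now satisfy the assumptions of the lemma with $-a$ and $1-t$. Hence $c=c'$ on $[0,t]$ as well.
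\end{proof}

\begin{prop}\label{prop:LF}
If $X$ is finite-dimensional, then \textup{(L)} implies \textup{(F)}.
\end{prop}

\begin{proof}
Fix $o\in X$ and $a\in\R$. Let $E$ be the set of points which are joined to $o$ by a curve starting at $o$ that is both a geodesic and an $a$-geodesic. By the Arzel\`a--Ascoli theorem $E$ is closed. We claim that $E=X$.

Otherwise there is a ball $K=\bar B_r(z)$ disjoint from $E$. For $\alpha\in\{0,a\}$ and $t\in(0,1)$ put
\[
K_t^\alpha=\{c(t)\mid c\text{ is an $\alpha$-geodesic with }c(0)=o,\ c(1)\in K\}.
\]
These sets are compact. By Lemma \ref{lem:cross}, $K_t^0$ and $K_t^a$ are disjoint. Both lie in $\bar B_{r+L(1-t)}(z)$, where $L=d(o,z)+r+2|a|$.

Choose one $\alpha$-geodesic to each point of $K$. Inequality \eqref{eq:H} with equal shears and Lemma \ref{lem:vol}(1) give $\nu(K_t^\alpha)\ge t^N\nu(K)$. Therefore, again by Lemma \ref{lem:vol},
\[
2t^N\nu(K)\le\nu(K_t^0\cup K_t^a)\le\Bigl(1+\frac{L(1-t)}{r}\Bigr)^N\nu(K).
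\]
Since $0<\nu(K)<\infty$, this is impossible for $t$ close to $1$. The claim follows.

Now let $\sigma$ be any geodesic and $u<1$. By Lemma \ref{lem:nb}, $\sigma|_{[0,u]}$ is the only geodesic between its endpoints. By the claim, applied with shear $ua$, it is a $ua$-geodesic. Thus $t\mapsto\varphi_{-ta}\sigma(t)$ is a geodesic on $[0,u]$ for all $u<1$, and by continuity on $[0,1]$.
\end{proof}

\subsection{Flat strips and the splitting theorem}

Let $Y$ be the set of parallels, $\pi:X\to Y$ the projection, and
\[
d_Y(\pi x,\pi y)=\min_{a\in\R}d(x,\varphi_ay).
\]
This makes $Y$ a proper geodesic space.

\begin{prop}\label{prop:F}
Assume \textup{(F)}.
\begin{enumerate}
\item If a geodesic $\sigma$ is not contained in a parallel, then $(t,s)\mapsto\varphi_s\sigma(t)$ is an isometric embedding of the strip $[0,1]\times\R$, equipped with a strictly convex norm of $\R^2$.
\item The map $\pi$ is affine and $Y$ is Busemann concave.
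\item Property \textup{(L)} holds. The map $(\pi,b^+):X\to Y\times\R$ is a bi-Lipschitz homeomorphism. It maps the geodesics starting on $\gamma$ onto the geodesics starting on $\{\pi\gamma(0)\}\times\R$.
\end{enumerate}
\end{prop}

\begin{proof}
For a geodesic $\sigma$ put $f(a)=d(\sigma(0),\varphi_a\sigma(1))$. By (F), the curve $t\mapsto\varphi_{ta}\sigma(t)$ is a geodesic of speed $f(a)$. So for $t<t'$,
\begin{equation}\label{eq:strip}
d\bigl(\varphi_s\sigma(t),\varphi_{s'}\sigma(t')\bigr)=(t'-t)\,f\Bigl(\frac{s'-s}{t'-t}\Bigr).
\end{equation}

(1) By Lemma \ref{lem:nb} the endpoints of $\sigma$ lie on different parallels, so $f>0$. Define $\|(\lambda,s)\|=|\lambda|f(s/\lambda)$ for $\lambda\ne0$ and $\|(0,s)\|=|s|$. By \eqref{eq:strip} the induced distance between two points of the strip is $\|\cdot\|$ of their difference. Every triangle can be scaled to fit into the strip, so $\|\cdot\|$ is a norm. If it were not strictly convex, the strip would contain branching geodesics, contrary to Lemma \ref{lem:nb}.

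(2) Minimizing \eqref{eq:strip} over $s'$ shows that $\pi\circ\sigma$ is a geodesic of speed $\min f$.

Conversely, a geodesic of $Y$ lifts to a geodesic of $X$ with any prescribed initial point above its own. To see this, lift the points of a subdivision one after the other, preserving consecutive distances, and join them by geodesics. The resulting curve is a geodesic because $\pi$ is $1$-Lipschitz. Then refine the subdivision and pass to a limit.

Let $\sigma,\tau$ be lifts of two geodesics of $Y$ with $\sigma(0)=\tau(0)$. By (F) and \eqref{eq:BC},
\[
d(\sigma(t),\varphi_{ta}\tau(t))\ge t\,d(\sigma(1),\varphi_a\tau(1))\ge t\,d_Y(\pi\sigma(1),\pi\tau(1))
\]
for all $a$. Minimizing over $a$ gives \eqref{eq:BC} for $Y$.

(3) If $\sigma(0)=o$, then (F) gives $d(\sigma(t),\varphi_{ta}o)=t\,d(\sigma(1),\varphi_ao)$. Letting $a\to\infty$ yields (L).

The map $(\pi,b^+)$ is bijective and both components are $1$-Lipschitz. If $d(x,\varphi_ay)=d_Y(\pi x,\pi y)$, then $|a|\le d_Y(\pi x,\pi y)+|b^+(x)-b^+(y)|$. Hence
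\[
d(x,y)\le2d_Y(\pi x,\pi y)+|b^+(x)-b^+(y)|.
\]
By (2) and (L), geodesics starting on $\gamma$ are mapped to geodesics. Every geodesic starting on $\{\pi\gamma(0)\}\times\R$ arises in this way: lift its first component and shear the lift to obtain the correct slope of $b^+$.
\end{proof}

\begin{thm}[Affine Splitting Theorem]\label{thm:split}
Let $X$ be a finite-dimensional Busemann concave space and $\gamma$ a smooth line. Then $X'=(b^+)^{-1}(0)$ is convex and Busemann concave, and
\[
\Psi:X'\times\R\to X,\qquad\Psi(x,s)=\varphi_sx,
\]
is a bi-Lipschitz affine equivalence. Any two distinct parallels bound an isometrically embedded strip of a strictly convex normed plane.

Conversely, if for some line the corresponding map $b_o^{-1}(0)\times\R\to X$ is an affine equivalence for every $o\in X$, then this line is smooth.
\end{thm}

\begin{rem*}
The map $\Psi$ need not be an isometry for any product metric. An example is a smooth, strictly convex normed plane whose only linear isometries are $\pm\mathrm{id}$.
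\end{rem*}

\begin{proof}
By Proposition \ref{prop:smooth}, $b^+$ is affine, $X'$ is convex and (L) holds. Proposition \ref{prop:LF} gives (F), and Proposition \ref{prop:F} gives the flat strips.

If $\sigma$ is a geodesic in $X'$, then $t\mapsto\varphi_{s+ta}\sigma(t)$ is a geodesic by (F). So $\Psi$ is affine. If $\tau$ is a geodesic in $X$, then $\ell=b^+\circ\tau$ is an affine function of $t$. By (F), $t\mapsto\varphi_{-\ell(t)}\tau(t)$ is a geodesic, and it lies in $X'$. So $\Psi^{-1}$ is affine.

As in \cite{Kel19}, for $x,y\in X'$ and $D=d(\varphi_sx,\varphi_{s'}y)$ one has $|s-s'|\le D$. Thus
\[
D\le d(x,y)+|s-s'|\le3D,
\]
and $\Psi$ is bi-Lipschitz.

For the converse, $b_o$ is the second component of the inverse map and is therefore affine. Now apply Proposition \ref{prop:smooth}.
\end{proof}

\begin{cor}
Let $X$ be a finite-dimensional Busemann concave space in which all lines are smooth, for example a uniformly smooth one. Then there is a closed convex subset $Z\subset X$ without lines and a bi-Lipschitz affine equivalence $Z\times\R^k\to X$ for some $k\ge0$.
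\end{cor}

\begin{proof}
The factor $X'$ inherits all assumptions, so the theorem can be iterated. After $k$ steps $X$ contains a bi-Lipschitz copy of $\R^k$. The process therefore stops.
\end{proof}

\section{Lines which are not smooth}

Let $Z$ be a non-negatively curved Alexandrov space with more than one point. Equip $Z\times\R$ with the metric
\[
d_Z(z,z')+\sqrt{d_Z(z,z')^2+|s-s'|^2}.
\]
This is the product with respect to a strictly convex monotone norm, so it is Busemann concave \cite[Section 2.1]{Kel19}. The line $\{z_0\}\times\R$ has $b^+(z,s)=s-d_Z(z,z_0)$. For $Z=[-1,1]$ and $z_0=0$, this function is not affine and its level sets are not convex. Still, (F) holds. In this section we characterize the lines for which it does.

\subsection{Bounded excursions}

\begin{defn}[bounded excursions]
The line $\gamma$ has \emph{bounded excursions} if for each $r>0$ there is an $R>0$ such that every geodesic with both endpoints within distance $r$ of $\gamma$ stays within distance $R$ of $\gamma$.
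\end{defn}

The idea is that (L) holds almost exactly along $a$-geodesics with large $a$. These curves then have to avoid the places where (L) fails for ordinary geodesics, and there is not enough room to do so. For a compact set $K$ and $o\in X$ put
\[
\delta_a=\max_{y\in K}\bigl(b_o(y)-a+d(y,\varphi_ao)\bigr).
\]
Then $\delta_a$ decreases to $0$ as $a\to\infty$.

\begin{lem}\label{lem:almost}
Write $b=b_o$ and let $a>0$.
\begin{enumerate}
\item If $c$ is an $a$-geodesic from $o$ to $y\in K$, then
\[
t\,(b(y)-\delta_a)\le b(c(t))\le t\,b(y).
\]
\item If $\tau$ is a geodesic and $c$ an $a$-geodesic, both starting at $o$, then
\[
t\,b(\tau(1))-b(\tau(t))\le2d(\tau(t),c(t))+t\,b(c(1))-b(c(t)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The upper bound follows from Lemma \ref{lem:radial}(2) and \eqref{eq:b}. For the lower bound,
\[
b(c(t))\ge ta-d(c(t),\varphi_{ta}o)=t\,(a-d(y,\varphi_ao))\ge t\,(b(y)-\delta_a).
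\]

(2) Put $D=d(\tau(t),c(t))$. By \eqref{eq:H},
\[
D+ta\ge d(\tau(t),\varphi_{-ta}c(t))\ge t\,d(\tau(1),\varphi_{-a}c(1))\ge t\,\bigl(b(\tau(1))-b(c(1))+a\bigr).
\]
So $t\,b(\tau(1))\le t\,b(c(1))+D$. Combine this with $b(\tau(t))\ge b(c(t))-D$.
\end{proof}

\begin{prop}\label{prop:BL}
If $X$ is finite-dimensional and $\gamma$ has bounded excursions, then \textup{(L)} holds.
\end{prop}

\begin{proof}
Fix $o$ and write $b=b_o$. For a geodesic $\sigma$ starting at $o$, the function $\psi_\sigma(s)=b(\sigma(s))/s$ is non-decreasing on $(0,1]$ by Lemma \ref{lem:radial}(2). Suppose it is non-constant for some $\sigma$. After shortening $\sigma$ slightly, we may assume that it is the only geodesic to its endpoint.

By the Arzel\`a--Ascoli theorem there are then a closed ball $U$ about this endpoint, $u\in(0,1)$ and $\theta>0$ such that
\[
\psi_\sigma(1)-\psi_\sigma(u)\ge\theta
\]
for all geodesics $\sigma$ from $o$ to $U$. Choose one such geodesic $\sigma_y$ for each $y\in U$, and a ball $K=\bar B_r(o)$ containing $U$.

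\emph{Step 1: the failure of \textup{(L)} occupies a definite volume.} Let $m\in\mathbb N$ and $t=u^{1/m}$. For $0\le j<m$ put
\[
\Delta_j(y)=\psi_{\sigma_y}(t^j)-\psi_{\sigma_y}(t^{j+1}).
\]
The functions $\psi_{\sigma_y}$ are $(2r/u)$-Lipschitz on $[u,1]$, and $1-t\le\log(1/u)/m$. Hence
\[
0\le\Delta_j(y)\le\frac Lm,\qquad\text{where }L=\frac{2r}{u}\log\frac1u.
\]
Since $\sum_j\Delta_j(y)\ge\theta$, each $y\in U$ lies in at least $\theta m/(2L)$ of the sets
\[
U_j=\{y\in U\mid\Delta_j(y)\ge\theta/(2m)\}.
\]
By Lemma \ref{lem:vol}(3), some $j$ satisfies $\nu(U_j)\ge\theta\nu(U)/(2L)$. Put $A=\{\sigma_y(t^{j+1})\mid y\in U_j\}\subset K$. By \eqref{eq:BC} and Lemma \ref{lem:vol}(1),
\[
\nu(A)\ge\kappa:=\frac{u^N\theta\,\nu(U)}{2L}>0,
\]
and $\kappa$ does not depend on $m$. Each point of $A$ has the form $\tau(t)$ with $\tau=\sigma_y|_{[0,t^j]}$, and
\begin{equation}\label{eq:defect}
t\,b(\tau(1))-b(\tau(t))=t^{j+1}\Delta_j(y)\ge\eta:=\frac{u\theta}{2m}.
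\end{equation}

\emph{Step 2: the region swept out by strongly sheared geodesics.} For $a>0$ put
\[
W_a=\{c(s)\mid s\in(0,1],\ c\text{ is an $(a/s)$-geodesic from $o$ to a point of }K\}.
\]
Then $K\subset W_a$. The maps $\varphi_s$ preserve the distance to $\gamma$, and $\gamma$ has bounded excursions. So all $W_a$ lie within a fixed distance of $\gamma$. By Lemma \ref{lem:almost}(1), $|b|$ is bounded on $W_a$, uniformly for $a\ge1$. Hence these sets lie in a fixed ball, and
\[
M:=\limsup_{a\to\infty}\nu(W_a)<\infty.
\]
Note that $M$ does not depend on $m$.

For each $w\in W_a$ choose a representation $w=c(s)$ as above and put $f(w)=c(st)$. Then $f(w)\in W_{ta}$. The restriction $c|_{[0,s]}$ is an $a$-geodesic, so \eqref{eq:H} gives $d(f(w),f(w'))\ge t\,d(w,w')$. Thus
\[
\nu(f(W_a))\ge t^N\nu(W_a).
\]
Lemma \ref{lem:almost}(1), applied to $c$ at the times $s$ and $st$, gives
\[
t\,b(w)-b(f(w))\le st\,\delta_{a/s}\le\delta_a.
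\]

\emph{Step 3: the two sets are disjoint.} Let $a$ be so large that $\delta_a\le\eta/2$. Apply Lemma \ref{lem:almost}(2) to $c|_{[0,s]}$ and to the geodesics $\tau$ in \eqref{eq:defect}. This shows
\[
\dist(A,f(W_a))\ge\eta/4.
\]
Both sets are contained in $W_{ta}$. So by Lemma \ref{lem:vol}(2),
\[
\nu(W_{ta})\ge t^N\nu(W_a)+\kappa.
\]
Letting $a\to\infty$ gives $M\ge t^NM+\kappa$. Letting $m\to\infty$ we have $t\to1$, which contradicts $\kappa>0$.
\end{proof}

\subsection{A flat strip theorem}

\begin{thm}[Flat Strip Theorem]\label{thm:strip}
For a line $\gamma$ in a finite-dimensional Busemann concave space the following are equivalent.
\begin{enumerate}
\item $\gamma$ has bounded excursions.
\item Property \textup{(L)} holds.
\item Property \textup{(F)} holds.
\end{enumerate}
In this case any two distinct parallels bound a flat normed strip, the space $Y$ of parallels is Busemann concave, the projection $X\to Y$ is affine, and $X$ is bi-Lipschitz to the Busemann concave space $Y\times\R$.
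\end{thm}

\begin{proof}
Propositions \ref{prop:BL} and \ref{prop:LF} show that (1) implies (2) and that (2) implies (3). If (3) holds, Proposition \ref{prop:F} gives the remaining conclusions. In particular, a geodesic with endpoints within distance $r$ of $\gamma$ projects to a geodesic of $Y$ of length at most $2r$. So it stays within distance $3r$ of $\gamma$, which is (1).
\end{proof}

\begin{cor}
The conclusions of Theorem \ref{thm:strip} hold if $X$ lies within bounded distance of $\gamma$. More generally, they hold if each superlevel set of $b^++b^-$ lies within bounded distance of $\gamma$.
\end{cor}

\begin{proof}
Consider a geodesic with endpoints within distance $r$ of $\gamma$. After a translation and possibly a reversal, it runs from $x$ to $\varphi_sy$ with $x,y\in\bar B_r(\gamma(0))$ and $s\ge0$. For a point $m$ on it, \eqref{eq:b} gives
\[
b_m(x)+b_y(m)\ge-d(x,m)+s-d(m,\varphi_sy)=s-d(x,\varphi_sy)\ge-d(x,y)
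\]
and $b_x(m)\ge b_y(m)-d(x,y)$. Hence $g(x,m)\le2d(x,y)\le4r$, and therefore $(b^++b^-)(m)\ge-6r$. So $\gamma$ has bounded excursions.
\end{proof}

In finite dimension, flatness of the strips is thus undecided only when $b^++b^-$ is not identically zero but stays bounded along a sequence moving away from $\gamma$. We know no example in which one of the following questions has a negative answer.

\begin{problem}\label{prob}
Let $\gamma$ be a line in a proper Busemann concave space $X$.
\begin{enumerate}
\item If $X$ is finite-dimensional, does $\gamma$ always have bounded excursions?
\item If (F) holds, is there an affine function $h$ with $h\circ\varphi_s=h+s$? The proof of Theorem \ref{thm:split} would then give an affine equivalence $h^{-1}(0)\times\R\to X$.
\item Does Theorem \ref{thm:split} hold without finite dimensionality?
\end{enumerate}
\end{problem}

\end{document}
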